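\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Cl}{\mathrm{Cl}_3}
\newcommand{\Syl}{\mathrm{Syl}_3A_9}
\newcommand{\F}{\mathbb{F}_3}
\newcommand{\kb}{\bar{\varkappa}}

\begin{document}

\title[Class group structure via third powers]
{Class group structure and principalization\\via third powers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let \(K\) be a number field whose \(3\)-class group has type \((3,3)\).
D.~C.~Mayer expressed the \(3\)-class groups of the four unramified cyclic cubic
extensions of \(K\) in terms of the principalization type of \(K\) and the class,
coclass and defect of its second \(3\)-class group \(G\).
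His proof rests on the presentations of Blackburn and Nebelung and on Nebelung's
computer-generated lists of metabelian \(3\)-groups.
We give a short, self-contained proof that needs no presentation and no list of groups.
Its main step is one formula over \(\F\), which relates the four transfers
of \(G/\gamma_4(G)\) to the third powers of four elements.
The same formula yields the principalization types that appear in Mayer's theorems.
\end{abstract}

\maketitle


\section{Introduction}
\label{s:Intro}

Artin \cite{Ar} showed that the extension of ideal classes to an unramified abelian
extension of a number field is a transfer map between Galois groups.
Scholz and Taussky \cite{SoTa} used this to study a field \(K\) with \(3\)-class group
\(\Cl(K)\) of type \((3,3)\). They asked which classes become principal in each of its
four unramified cyclic cubic extensions \(N_1,\ldots,N_4\).
Mayer \cite{Ma3} found that the answer is closely tied to the structure of the groups
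\(\Cl(N_i)\), and he based a fast principalization algorithm on this connection.
His main result, stated case by case in \cite[Thm.~3.1--3.2 and 4.1--4.5]{Ma3},
determines the four groups \(\Cl(N_i)\) for every second \(3\)-class group \(G\) of \(K\).

The proof in \cite{Ma3} draws on Blackburn's theory of groups of maximal class \cite{Bl}
and on Nebelung's thesis \cite{Ne}. From the thesis it takes a presentation with five
parameters, formulas for third powers, the structure of \(G'\), and the computed list of
parameter values with their principalization types (see also \cite{Ma2}).
The result is then checked for each entry of the list.
The later account \cite{Ma4} refers back to this proof, and we know of no other.

Here we prove the whole result from the formula for a transfer of index three
and elementary commutator identities.
The idea is as follows. If \(G\) has coclass at least \(2\), then
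\(\gamma_3(G)/\gamma_4(G)\) is a plane over \(\F\), and its four lines are the images of the
commutator subgroups of the four maximal subgroups \(M_j=\langle g_j,G'\rangle\).
The third power \(g_j^3\) is a point of this plane.
Its position decides both the structure of \(M_j/M_j'\gamma_4(G)\)
and which transfers of \(G/\gamma_4(G)\) kill \(g_j\).
The resulting rule is stated in \cite[Cor.~4.2.1]{Ma3} as an observation on the
finished table. We prove the rule first and obtain the tables from it.

Several of our tools are old, although we prove what we use.
Treating \(G'\) as a cyclic module goes back to Furtw\"angler \cite{Fw},
and the power rule \eqref{e:Power} underlies Schreier's conditions, as used in \cite{SoTa}.
The filtration argument of Lemma \ref{l:One} is standard; compare
\cite{Gr}, \cite[Thm.~3.4]{Bl} and \cite[Satz~7]{HeSm}.
The special generators in \S\,\ref{ss:Orders}, and the two chains of commutators
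built from their third powers, are due to Nebelung \cite[Satz~3.1.11 and 3.3.7]{Ne},
whose work we know through \cite[Appendix]{Ma3} and \cite{Ma6}.
The orders of the groups \(\Cl(N_i)\) were found in \cite{Ma1},
and transfers of a group are compared with those of its quotients in \cite{Ma5}.
Our contribution is to replace the presentations and lists by formula \eqref{e:Key}
and by two short linear arguments for groups of defect one.

After the preliminaries of \S\,\ref{s:Tower}, we treat a single extension and the groups of
coclass \(1\) in \S\,\ref{s:Hom}. Theorem \ref{t:Max} contains
\cite[Thm.~3.1 and 4.1]{Ma3}.
Groups of higher coclass occupy \S\,\ref{s:Low}, where
Theorems \ref{t:Orders}, \ref{t:Small}, \ref{t:Tree} and \ref{t:High} contain,
in this order, Thm.~3.2, Thm.~4.2--4.3, Thm.~4.4 and Thm.~4.5 of \cite{Ma3}.
The number of isomorphism classes in each case and their location on coclass graphs
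are neither used nor rederived, and we do not revisit the applications to quadratic fields.


\section{Two-stage towers and their transfers}
\label{s:Tower}

Let \(\mathrm{F}_3^1(K)\) and \(\mathrm{F}_3^2(K)\) be the first two Hilbert \(3\)-class
fields of \(K\). Then \(G=\mathrm{Gal}(\mathrm{F}_3^2(K)\vert K)\) is a finite metabelian
\(3\)-group, and \(V=G/G'\simeq\Cl(K)\) is a plane over \(\F\).
Only these two properties will be used.
The fields \(N_i\) belong to the maximal subgroups \(M_i\) of \(G\). Put
\[L_i=M_i/G',\qquad B_i=M_i/M_i',\]
and let \(T_i:V\to B_i\) be the transfer. By Artin reciprocity \cite{Ar},
\[B_i\simeq\Cl(N_i),\qquad G'\simeq\Cl(\mathrm{F}_3^1(K)),\]
the line \(L_i\) corresponds to the norm class group of \(N_i\vert K\),
and \(T_i\) corresponds to the extension of classes from \(K\) to \(N_i\).
If \(G\) is abelian, then every \(B_i\) has order \(3\).
\emph{From now on \(G\) is non-abelian.}

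\subsection{Invariants}
We shall see that \(\ker T_i\ne0\). The \emph{principalization type}
\(\varkappa=(\varkappa(1)\ldots\varkappa(4))\) has \(\varkappa(i)=j\) if \(\ker T_i=L_j\),
and \(\varkappa(i)=0\) if \(T_i=0\).
Names such as D.10 denote types up to renumbering of the \(M_i\), as in \cite{Ma2,Ma3}.
The number of \(B_i\) of type \((3,3,3)\) is called \(\varepsilon\).
The \emph{nearly homocyclic} group \(\mathrm{A}(3,l)\) is the abelian group of type
\((3^{\lceil l/2\rceil},3^{\lfloor l/2\rfloor})\).

Let \(\gamma_j=\gamma_j(G)\) be the lower central series.
Let \(G\) have order \(3^n\) and class \(m-1\), and put \(e=n-m+2\),
so that the coclass is \(\mathrm{cc}(G)=e-1\).
Let \(\chi_j\) be the centralizer of \(\gamma_j/\gamma_{j+2}\) in \(G\),
and let \(s\ge2\) be minimal with \(\chi_s>G'\).
The \emph{defect} \(k\ge0\) is defined by \([\chi_s,\gamma_e]=\gamma_{m-k}\).
Our proofs will show that \(k\) exists and is \(0\) or \(1\).

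\subsection{Commutators and transfers}
Given generators \(x,y\) of \(G\), put
\[g_1=y,\quad g_2=x,\quad g_3=xy,\quad g_4=xy^{-1},\qquad
M_i=\langle g_i,G'\rangle,\qquad v_i=g_iG'\in V.\]
Every numbering of the maximal subgroups arises in this way.
We write \(V\), \(G'\) and \(B_i\) additively; thus \(v_3=v_2+v_1\) and \(v_4=v_2-v_1\).
Conjugation makes \(G'\) and \(B_i\) modules over the commutative ring \(\mathbb{Z}[G/G']\),
with \((u-1)w=[w,u]=w^{-1}u^{-1}wu\). We abbreviate \(X=x-1\) and \(Y=y-1\).

The module \(G'\) is generated by \(c=[y,x]\), and \(M_i'=(g_i-1)G'\).
The quotient \(G'/\gamma_3\) has order \(3\), and
\([u,u']\equiv\omega(u,u')\,c\pmod{\gamma_3}\),
where \(\omega\) is the alternating form on \(V\) with \(\omega(v_1,v_2)=1\).
The map
\[\lambda:V\longrightarrow\gamma_3/\gamma_4,\qquad uG'\longmapsto(u-1)c,\]
is linear and onto, and \(\lambda(L_i)\) is the image of \(M_i'\).
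Expanding a commutator gives the power rule
\begin{equation}
\label{e:Power}
[u^3,u']=(1+u+u^2)[u,u']=\bigl(3u+(u-1)^2\bigr)[u,u']\qquad(u,u'\in G).
\end{equation}
For \(h\notin M_i\), the transversal \(1,h,h^2\) gives the following values in \(B_i\):
\begin{equation}
\label{e:Transfer}
T_i(hG')=h^3M_i',\qquad T_i(v_i)=(1+h+h^2)g_i=\bigl(3h+(h-1)^2\bigr)g_i.
\end{equation}

We use two simple facts about modules.
\begin{itemize}
\item[(U)]
Let \(\pi\) be a nilpotent endomorphism of a finite abelian group \(W\) with \((W:\pi W)=3\).
Since \(\pi\) maps each factor of the chain \(W>\pi W>\dots>0\) onto the next,
all factors have order \(3\).
So any element of \(\pi^jW\setminus\pi^{j+1}W\) generates \(\pi^jW\) over \(\mathbb{Z}[\pi]\),
the \(\pi^jW\) are the only \(\pi\)-stable subgroups, and \(\ker\pi\) is the one of order \(3\).
We call \(W\) \emph{uniserial} under \(\pi\).
\item[(C)]
A non-zero cyclic submodule \(W\) of \(G'\) satisfies \((W:[W,G])=3\).
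Indeed, \(W=rG'\) for some \(r\in\mathbb{Z}[G/G']\), and \([W,G]=r\gamma_3\)
is a proper subgroup because \(G\) is nilpotent.
\end{itemize}


\section{Nearly homocyclic class groups and their exceptions}
\label{s:Hom}

\subsection{A single cubic extension}
Recall that a Sylow \(3\)-subgroup \(\Syl\) of the alternating group \(A_9\)
is the wreath product \(C_3\wr C_3\).

\begin{lemma}
\label{l:One}
Fix \(i\) and \(h\notin M_i\). Put \(\pi=h-1\) and \(\lvert B_i\rvert=3^l\). Then \(l\ge2\), and:
\begin{enumerate}
\item
\(T_i(V)\) lies in \(\pi^{l-1}B_i=\gamma_lM_i'/M_i'\), which has order \(3\).
\item
\(B_i\simeq\mathrm{A}(3,l)\), with two exceptions.
If \(l=2\) and \(T_i(v_i)\ne0\), then \(B_i\) is cyclic.
If \(l=3\) and \(T_i(v_i)=\pi^2g_i\), then \(B_i\) has type \((3,3,3)\).
\item
\(B_i\) has type \((3,3,3)\) if and only if \(G/M_i'\simeq\Syl\).
In that case \(\varkappa(i)\notin\{0,i\}\).
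\end{enumerate}
\end{lemma}

\begin{proof}
We have \(l\ge2\) because \(M_i'\le\gamma_3\).
Since \(G/M_i'\) is generated by \(h\) and the abelian group \(B_i\), we have
\(\pi^jB_i=\gamma_{j+1}M_i'/M_i'\) for \(j\ge1\). In particular \(B_i\) is uniserial under \(\pi\).
Both values in \eqref{e:Transfer} are fixed by \(h\), and (1) follows from (U).

Write \(T_i(v_i)=t\pi^{l-1}g_i\) with \(t\in\{0,\pm1\}\).
As \(g_i\) generates the module \(B_i\), formula \eqref{e:Transfer} gives
\[3h=t\pi^{l-1}-\pi^2\quad\text{on }B_i.\]
Hence \(3B_i\ne0\) in the first exceptional case, and \(3B_i=0\) in the second.
In all other cases \(3B_i=\pi^2B_i\).
Then \(3^jB_i\) has index \(3^{\min(2j,l)}\) for all \(j\), which characterizes \(\mathrm{A}(3,l)\).

If \(B_i\) has type \((3,3,3)\), then \(T_i(v_i)=\pi^2g_i\ne0\).
By (1) we may therefore choose \(h\) with \(T_i(hG')=0\), that is, \(h^3\in M_i'\).
The cyclic \(\F[C_3]\)-module \(B_i\) has order \(27\), so it is free, and
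\(G/M_i'\simeq C_3\wr C_3\).
Conversely, the base group is the only abelian maximal subgroup of \(C_3\wr C_3\),
because the centre has order \(3\).
\end{proof}

\subsection{Groups \(G\) with \(\mathrm{cc}(G)=1\)}

\begin{theorem}
\label{t:Max}
(Class groups for coclass \(1\))

We have \(\mathrm{cc}(G)=1\) if and only if \((\gamma_3:\gamma_4)\le3\). Suppose that this holds.
\begin{enumerate}
\item
Let \(m=3\). If \(G\) has exponent \(3\), then all \(B_i\) have type \((3,3)\).
Otherwise one of them has type \((3,3)\) and three are cyclic of order \(9\).
\item
Let \(m\ge4\). Then \(\chi_2\) is a maximal subgroup, say \(M_1\), and \(k\in\{0,1\}\).
The groups \(B_2,B_3,B_4\) have type \((3,3)\), and
\(B_1\simeq\mathrm{A}(3,m-1-k)\), except that \(B_1\) has type \((3,3,3)\) if \(G\simeq\Syl\).
\end{enumerate}
\end{theorem}

\begin{proof}
Coclass \(1\) clearly implies \((\gamma_3:\gamma_4)\le3\), so assume this inequality.
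If \(m=3\), then \(\lvert G\rvert=27\) and \(B_i=M_i\).
Cubing is then a homomorphism \(G\to G'\), whose kernel is \(G\) or one of the \(M_i\).
This proves (1).

Let \(m\ge4\). The kernel of \(\lambda\) is a line, say \(L_1\), and then \(\chi_2=M_1\).
For \(u\notin M_1\), the submodule \((u-1)G'\) covers \(\gamma_3/\gamma_4\) and hence equals
\(\gamma_3\). So \(G'\) is uniserial under \(u-1\), and \(\mathrm{cc}(G)=1\).
As \(u\) fixes \(u^3\), (U) gives
\begin{equation}
\label{e:Central}
u^3\in\gamma_{m-1}\qquad\text{for all }u\notin M_1.
\end{equation}
For \(i\ge2\) we have \(M_i'=\gamma_3\), so \(\lvert B_i\rvert=9\).
By \eqref{e:Central}, \(T_i\) vanishes on the two lines other than \(L_1\) and \(L_i\).
Thus \(T_i=0\), and \(B_i\) has type \((3,3)\) by Lemma \ref{l:One}.

For \(u\notin M_1\), the commutator \([u,y]\) generates \(G'\), so \(1+u+u^2\) annihilates \(G'\)
by \eqref{e:Power} and \eqref{e:Central}.
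Subtracting the cases \(u=xy\) and \(u=x\), we find on \(G'\) that
\[0=xY(1+x+xy)=xY(xy-x^2)=(yx^{-1}-1)Y.\]
By (U), \([\chi_2,\gamma_2]=M_1'=YG'\) lies in \(\gamma_{m-1}\).
Hence \(k\in\{0,1\}\) and \(\lvert B_1\rvert=3^{m-1-k}\).
This is at least \(27\), since \(M_1'\le\gamma_4\).
If \(k=1\), then \(T_1=0\) by \eqref{e:Central}. If \(k=0\), then \(G/M_1'=G\).
In both cases Lemma \ref{l:One} gives the structure of \(B_1\).
\end{proof}


\section{Groups \(G\) with \(\mathrm{cc}(G)\ge2\)}
\label{s:Low}

In this section \(\mathrm{cc}(G)\ge2\), that is, \(e\ge3\).
By Theorem \ref{t:Max}, the map \(\lambda\) is an isomorphism.

\subsection{Third powers modulo \(\gamma_4(G)\)}
\label{ss:Cubes}

Let \(\bar B_i\), \(\bar T_i\) and \(\kb\) be the invariants of the group \(G/\gamma_4\),
which has order \(3^5\). Each \(\bar B_i=M_i/M_i'\gamma_4\) has order \(27\).
By Lemma \ref{l:One}, \(\bar T_i\) takes its values in \(\gamma_3/M_i'\gamma_4\).
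We identify this group with \(\F\) by \(\lambda(v)\mapsto\omega(v_i,v)\),
so that \(\bar T_i\) becomes a linear form \(t_i\) on \(V\).

For \(j\ne i\), the value \(\bar T_i(v_j)\) is the class of \(g_j^3\). Hence \(g_j^3\in\gamma_3\),
and we can define \(f_j\in V\) by
\[\lambda(f_j)=g_j^3\gamma_4.\]
For \(h\notin M_i\), the element \((h-1)^2g_i=\omega(v_i,h)(h-1)c\) of \(\bar B_i\)
is identified with \(\omega(v_i,h)^2=1\), and \(3h\,g_i\) is the class of \(g_i^3\).
So the two formulas \eqref{e:Transfer} combine into
\begin{equation}
\label{e:Key}
t_i(v_j)=\omega(v_i,f_j)+\delta_{ij}\qquad(1\le i,j\le4),
\end{equation}
where \(\delta_{ij}\) is Kronecker's symbol.

\begin{lemma}
\label{l:Rule}
\leavevmode
\begin{enumerate}
\item
If \(f_j\in L_j\), then \(t_j(v_j)=1\), the group \(\bar B_j\) has type \((3,3,3)\),
and \(L_j\) lies in none or all of the three kernels \(\ker t_i\), \(i\ne j\).
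\item
If \(f_j\notin L_j\), then \(t_j(v_j)\ne1\), the group \(\bar B_j\) has type \((9,3)\),
and \(L_j\) lies in exactly one of these three kernels.
\item
The vectors \(f_1,\ldots,f_4\) span \(V\).
\item
\(\sum_it_i(v)\,v_i=v\) for all \(v\in V\).
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:Key}, \(t_i(v_j)=\delta_{ij}\) if and only if \(f_j\in L_i\).
A vector lies on all four lines or on exactly one.
Together with Lemma \ref{l:One}(2), this gives (1) and (2).
If all \(f_j\) lay in \(L_i\), then the linear form \(t_i\) would vanish on three lines but not
on the fourth. This proves (3).
Finally, \(\sum_i\omega(v_i,w)v_i=3\omega(v_1,w)v_1+3\omega(v_2,w)v_2=0\) for every \(w\in V\),
so \eqref{e:Key} gives (4) for each \(v=v_j\).
\end{proof}

\begin{proposition}
\label{p:Seven}
Up to renumbering, \(\kb\) and \(\bar B_1,\ldots,\bar B_4\) are given by a row of
Table \ref{tab:Seven}.
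\end{proposition}

\begin{table}[ht]
\caption{Transfer kernels and targets of \(G/\gamma_4(G)\)}
\label{tab:Seven}
\begin{center}
\begin{tabular}{|lc|cccc|c|}
\hline
Type & \(\kb\) & \(\bar B_1\) & \(\bar B_2\) & \(\bar B_3\) & \(\bar B_4\) & \(\varepsilon\)\\
\hline
D.10 & \((2241)\) & \((9,3)\)   & \((9,3)\)   & \((3,3,3)\) & \((9,3)\)   & \(1\)\\
D.5  & \((4224)\) & \((3,3,3)\) & \((9,3)\)   & \((3,3,3)\) & \((9,3)\)   & \(2\)\\
G.19 & \((2143)\) & \((9,3)\)   & \((9,3)\)   & \((9,3)\)   & \((9,3)\)   & \(0\)\\
H.4  & \((4443)\) & \((3,3,3)\) & \((3,3,3)\) & \((9,3)\)   & \((3,3,3)\) & \(3\)\\
\hline
b.10 & \((0043)\) & \((9,3)\)   & \((9,3)\)   & \((3,3,3)\) & \((3,3,3)\) & \(2\)\\
c.18 & \((0313)\) & \((9,3)\)   & \((9,3)\)   & \((3,3,3)\) & \((9,3)\)   & \(1\)\\
c.21 & \((0231)\) & \((9,3)\)   & \((9,3)\)   & \((9,3)\)   & \((9,3)\)   & \(0\)\\
\hline
\end{tabular}
\end{center}
\end{table}

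\begin{proof}
Parts (1) and (2) of Lemma \ref{l:Rule} determine the \(\bar B_j\) from \(\kb\), in any numbering.
They also restrict \(\kb\):
\emph{no line \(L_j\) lies in exactly two of the kernels \(\ker t_i\), \(i\ne j\),
and if \(L_j\le\ker t_j\), then it lies in exactly one of them.}

Suppose that \(\kb\) has at least two zeros, say \(\kb(1)=\kb(2)=0\).
Then \(L_1\) lies in no further kernel, so \(t_3,t_4\ne0\).
Moreover \(L_4\le\ker t_3\) and \(L_3\le\ker t_4\). Thus \(\kb=(0043)\).

Suppose that \(\kb(1)\) is the only zero.
Then \(L_1\) lies in exactly one further kernel, say \(\kb(3)=1\).
The lines \(L_2,L_4\) lie in \(\ker t_1\) but not in \(\ker t_3\), so \(\kb(4)\ne2\) and \(\kb(2)\ne4\).
The line \(L_3\) lies in both or neither of \(\ker t_2\) and \(\ker t_4\).
This leaves \((0313)\) and \((0214)\), and the latter is a renumbering of \((0231)\).

If there is no zero, then \(\kb\) maps \(\{1,2,3,4\}\) to itself,
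and \(j\) is a fixed point if and only if it has exactly two preimages.
So \(\kb\) is not constant, and up to renumbering the sizes of its fibres leave these possibilities:
\[
\begin{array}{c|c|c|c}
3+1 & 2+2 & 2+1+1 & 1+1+1+1\\
\hline
(4443) & (4224) & (2241),\ (2243) & (2143),\ (2341)
\end{array}
\]
It remains to exclude \((2243)\) and \((2341)\).
If \(j\) has exactly one preimage, then \(t_j(v_j)\) is neither \(0\) nor \(1\), so it is \(-1\).
Since \(v_2=-v_3-v_4=v_4+v_1\), the values \(t_1(v_2),\ldots,t_4(v_2)\) would be
\(0,0,1,1\) for \((2243)\), and \(0,-1,1,-1\) for \((2341)\).
Then \(\sum_it_i(v_2)v_i\) would be \(-v_2\) or \(-v_1-v_2\), contrary to Lemma \ref{l:Rule}(4).
\end{proof}

\subsection{The orders of the four class groups}
\label{ss:Orders}

By Lemma \ref{l:Rule}(3), we can choose \(x,y\) such that \(f_1,f_2\) is a basis of \(V\).
Then \eqref{e:Key} shows that
\begin{equation}
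\label{e:Nonzero}
\kb(3)\ne0,\qquad\kb(4)\ne0.
\end{equation}
Let \(P\) and \(Q\) be the submodules of \(G'\) generated by \(x^3\) and \(y^3\).
Their sum covers \(\gamma_3/\gamma_4\) and hence equals \(\gamma_3\).
An element commutes with its third power, so \(XP=YQ=0\). Therefore
\begin{equation}
\label{e:Series}
\gamma_{3+j}=Y^jP+X^jQ\qquad(j\ge0).
\end{equation}
By (C), \(P\) is uniserial under \(Y\), and \(Q\) is uniserial under \(X\).
Write \(\lvert P\rvert=3^p\) and \(\lvert Q\rvert=3^q\).
Interchanging \(x\) and \(y\) if necessary, we assume \(p\le q\).
The next proof shows that \(\chi_s=M_1\) if \(s<m-1\), and that \(p=q\) otherwise.
So this is the normalization of \cite[\S\,3.2]{Ma3}.

\begin{theorem}
\label{t:Orders}
(Reduction to \(G/\gamma_4(G)\))

We have \(k\in\{0,1\}\), \(\;3\le e\le m-1-k\), and
\[\lvert B_1\rvert=3^{m-1-k},\qquad\lvert B_2\rvert=3^e,\qquad
\lvert B_3\rvert=\lvert B_4\rvert=27.\]
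If \(\lvert B_i\rvert>27\), then \(B_i\) is nearly homocyclic and \(\kb(i)=0\).
If \(\lvert B_i\rvert=27\), then \(B_i=\bar B_i\) and \(\varkappa(i)=\kb(i)\),
and \(B_i\) has type \((9,3)\) unless \(G/M_i'\simeq\Syl\).
\end{theorem}

\begin{proof}
As \(X\) annihilates \(P\cap Q\), (U) gives \(\lvert P\cap Q\rvert=3^d\) with \(d\in\{0,1\}\).
Thus \(n=3+p+q-d\), and \eqref{e:Series} yields
\begin{equation}
\label{e:Invariants}
m=q+3,\qquad e=p-d+2,\qquad P\cap Q=Y^{p-d}P=X^{q-d}Q=\gamma_{m-d}.
\end{equation}
In particular \(e\le m-1-d\), with equality exactly when \(p=q\).

The module \(M_1'=YG'\) is cyclic and non-zero, and \([M_1',G]=Y\gamma_3=YP\).
So \(\lvert M_1'\rvert=3^p\) by (C), and in the same way \(\lvert M_2'\rvert=3^q\).
This gives \(\lvert B_1\rvert=3^{m-1-d}\) and \(\lvert B_2\rvert=3^e\).
For \(i=3,4\) we have \(M_i'\ge(g_i-1)(P+Q)=YP+XQ=\gamma_4\), so \(\lvert B_i\rvert=27\).

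Next we check that \(d\) is the defect.
We have \(\chi_2=G'\), since \(\lambda\) is injective. Let \(3\le j\le m-2\).
Then \(X^{j-2}Q\not\le\gamma_{j+2}\), for otherwise \(X^{q-1}Q\le\gamma_m=0\).
An element outside \(M_1\) acts on \(X^{j-3}Q\le\gamma_j\) as \(x^{\pm1}\), so \(\chi_j\le M_1\).
Moreover \([M_1,\gamma_e]=Y^{e-2}P=\gamma_{m-d}\).
If \(s<m-1\), it follows that \(\chi_s=M_1\) and \(k=d\).
This covers the case \(p<q\), because then \(\gamma_{m-d}\le\gamma_{e+2}\), whence \(s\le e\le m-2\).
If \(s=m-1\), we therefore have \(p=q\) and \([\chi_s,\gamma_e]=[G,\gamma_e]=\gamma_{m-d}\),
so again \(k=d\).

Finally, \(\bar B_i\) is a quotient of \(B_i\) of order \(27\), and \(T_i\) induces \(\bar T_i\).
If \(\lvert B_i\rvert>27\), then \(T_i(V)\le\gamma_4M_i'/M_i'\) by Lemma \ref{l:One}(1), so \(\bar T_i=0\).
The remaining statements are parts (2) and (3) of that lemma.
\end{proof}

\subsection{Groups \(G\) with \(\mathrm{cc}(G)=2\) and \(m-k=4\)}
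\label{ss:Small}

By Theorem \ref{t:Orders} we always have \(m-k\ge4\).
Equality means that \((m,n,k)\) is \((4,5,0)\) or \((5,6,1)\).
In the second case \(p=q=2\) by \eqref{e:Invariants}, so each of \([x^3,y]\) and \([y^3,x]\)
generates the group \(\gamma_4\) of order \(3\).
Nebelung's parameter \(\rho=\pm1\) is then defined by \([x^3,y]=-\rho\,[y^3,x]\).

\begin{theorem}
\label{t:Small}
(Four class groups of order \(27\))

If \(m-k=4\), then \(\varkappa\) and \(B_1,\ldots,B_4\) are given, up to renumbering,
by a row of Table \ref{tab:Seven}.
If \(m=4\), then \(G'\) has type \((3,3,3)\).
If \(m=5\), then one of the following holds:
\begin{enumerate}
\item \(\varkappa\) is \(\mathrm{G.19}\), and \(G'\) has type \((3,3,3,3)\);
\item \(\varkappa\) is \(\mathrm{H.4}\), and \(G'\) has type \((9,3,3)\);
\item \(\varkappa\) is \(\mathrm{b.10}\), and \(G'\) has type \((3,3,3,3)\) for \(\rho=-1\)
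and type \((9,3,3)\) for \(\rho=1\).
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{t:Orders} and Proposition \ref{p:Seven}.
Put \(a=3c\). By \eqref{e:Power}, \(3yc=[y^3,x]-Y^2c\in\gamma_4\).
So \(a\) lies in the central subgroup \(\gamma_4\), and \(3G'=\langle a\rangle\).
This settles the case \(m=4\).
For \(m=5\), the group \(G'\) of order \(81\) has type \((3,3,3,3)\) if \(a=0\), and \((9,3,3)\) otherwise.

Let \(m=5\) and identify \(\gamma_4\) with \(\F\).
Then \(S(uG',u'G')=(u-1)(u'-1)c\) is a symmetric bilinear form on \(V\), and
\(S(f_j,uG')=[g_j^3,u]\).
The form is non-degenerate, since the matrix \((S(f_i,v_j))_{1\le i,j\le2}\) has zeros on the
diagonal and the non-zero entries \([y^3,x]\), \([x^3,y]\) off it.
The power rule \eqref{e:Power} becomes
\begin{equation}
\label{e:Form}
S(f_j,v)=(S_j+a)\,\omega(v_j,v)\quad(v\in V),\qquad\text{where }S_j=S(v_j,v_j).
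\end{equation}
So \(f_j=0\) if \(S_j=-a\), and otherwise \(f_j\) spans the line \(L_j^\perp\) orthogonal to \(L_j\)
under \(S\).
Diagonalizing \(S\), we see that the four values \(S_j\) are, in some order,
\(1,1,-1,-1\) (the anisotropic case) or \(0,0,1,-1\) (the isotropic case).

If \(S\) is anisotropic and \(a=0\), then the \(f_j\) span four different lines, and \(f_j\notin L_j\).
Hence no \(t_i\) vanishes and \(\varepsilon=0\), so the type is G.19.
If \(S\) is isotropic and \(a\ne0\), then \(f_j\in L_j\) for the three indices with
\(S_j\in\{0,-a\}\). Hence \(\varepsilon\ge3\), and the type is H.4.

In the two remaining cases, two of the \(f_j\) vanish.
By \eqref{e:Key}, \(t_i=0\) for the other two indices, so the type is b.10,
and \(f_3=f_4=0\) by \eqref{e:Nonzero}.
From \(2(S_1+S_2)=S_3+S_4=-2a\) and \eqref{e:Form} we get
\[[y^3,x]-[x^3,y]=(S_1+a)+(S_2+a)=a.\]
Thus \(a=0\) if and only if \(\rho=-1\).
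\end{proof}

\subsection{Groups \(G\) with \(\mathrm{cc}(G)=2\) and \(m-k\ge5\)}
\label{ss:Tree}

\begin{theorem}
\label{t:Tree}
(Three class groups of order \(27\))

Let \(e=3\) and \(m-k\ge5\). Then \(B_1\simeq\mathrm{A}(3,m-1-k)\).
Up to renumbering of \(M_2,M_3,M_4\), the type \(\varkappa\) and the groups \(B_2,B_3,B_4\)
are given by a row of Table \ref{tab:Tree}.
Defect \(k=1\) is possible only for the types
\(\mathrm{b.10}\), \(\mathrm{H.4}\) and \(\mathrm{G.16}\).
For the other nine types, \(B_1\simeq\mathrm{A}(3,m-1)\).
\end{theorem}

\begin{table}[ht]
\caption{Transfer kernels and targets for \(e=3\), \(m-k\ge5\)}
\label{tab:Tree}
\begin{center}
\begin{tabular}{|c|ccccc|ccc|c|}
\hline
\(\varkappa\) & \(\ast=0\) & \(\ast=1\) & \(\ast=2\) & \(\ast=3\) & \(\ast=4\)
 & \(B_2\) & \(B_3\) & \(B_4\) & \(\varepsilon\)\\
\hline
\(({\ast}043)\) & b.10 & d.23 & d.25 & d.19 & d.19 & \((9,3)\) & \((3,3,3)\) & \((3,3,3)\) & \(2\)\\
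\(({\ast}313)\) & c.18 & E.6  & E.14 & H.4  & E.14 & \((9,3)\) & \((3,3,3)\) & \((9,3)\)   & \(1\)\\
\(({\ast}231)\) & c.21 & E.8  & E.9  & E.9  & G.16 & \((9,3)\) & \((9,3)\)   & \((9,3)\)   & \(0\)\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
Theorem \ref{t:Orders} gives \(B_1\) and shows that \(\kb(1)=0\),
while \(B_i=\bar B_i\) and \(\varkappa(i)=\kb(i)\) for \(i\ge2\).
So the last three rows of Table \ref{tab:Seven} give Table \ref{tab:Tree},
whose middle columns merely name the type for each value of \(\varkappa(1)\).

Now let \(k=1\), and keep the numbering of \S\,\ref{ss:Orders}.
It suffices to find \(j\in\{2,3,4\}\) such that
\begin{equation}
\label{e:Swap}
\varkappa(1)=\varkappa(j)=0\qquad\text{or}\qquad\varkappa(1)=j,\quad\varkappa(j)=1,
\end{equation}
since only \((0043)\), \((3313)\) and \((4231)\) have this property in Table \ref{tab:Tree}.

By \eqref{e:Invariants} we have \(p=2\), the group \(Z=P\cap Q=YP\) has order \(3\), and \(\gamma_4=XQ\).
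The group \(M_1'\) has order \(9\), and \([M_1',G]=M_1'\cap\gamma_4=Z\).
So \(\psi(uG')=(u-1)Yc\) defines a linear map \(\psi:V\to Z\).
Since \(t_1=0\), formula \eqref{e:Key} gives \(f_i=\varphi_iv_1\) for \(i=2,3,4\),
with \(\varphi_i\in\{0,\pm1\}\). This means that
\[g_i^3=\varphi_iYc+w_i\quad\text{with }w_i\in\gamma_4\qquad(i=2,3,4).\]
The transfer \(T_1\) takes its values in \(\gamma_4M_1'/M_1'\simeq\gamma_4/Z\),
and \(T_1(v_i)\) is the class of \(w_i\).
By (U), \(X\) induces an injection \(\gamma_4/Z\to\gamma_4\),
so the homomorphism \(\theta=XT_1\) has the same kernel as \(T_1\).
Now \(g_i\) fixes \(g_i^3\) and acts on \(\gamma_4\) as \(x\) does. Applying \(g_i-1\) gives
\[\theta(v_i)=Xw_i=-\varphi_i\,\psi(v_i)\qquad(i=2,3,4).\]

Since \(0\ne[x^3,y]=\varphi_2\psi(v_1)\), the kernel of \(\psi\) is a line \(L_j\) with \(j\ne1\),
and \(\theta(v_j)=0\). Write \(\{2,3,4\}=\{j,i,i'\}\).
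As \(v_2+v_3+v_4=0\), we have \(\psi(v_i)=-\psi(v_{i'})\ne0\) and \(\theta(v_i)=-\theta(v_{i'})\).
Hence \(\varphi_i=\varphi_{i'}\), and by \eqref{e:Key}
\[t_j(v_i)=t_j(v_{i'})=\varphi_i\,\omega(v_j,v_1).\]
If \(\varphi_i=0\), then \(\theta=0\) and \(t_j=0\).
Otherwise both maps are non-zero, \(\theta\) kills \(v_j\), and \(t_j\) kills \(v_i-v_{i'}=\pm v_1\).
This proves \eqref{e:Swap}.
\end{proof}

\subsection{Groups \(G\) with \(\mathrm{cc}(G)\ge3\)}
\label{ss:High}

\begin{theorem}
\label{t:High}
(Two class groups of order \(27\))

Let \(e\ge4\). Then \(B_1\simeq\mathrm{A}(3,m-1-k)\) and \(B_2\simeq\mathrm{A}(3,e)\),
while \(B_3\) and \(B_4\) have type \((3,3,3)\), so that \(\varepsilon=2\).
Moreover \(\varkappa(3)=4\) and \(\varkappa(4)=3\).
\end{theorem}

\begin{proof}
By Theorem \ref{t:Orders}, \(B_1\) and \(B_2\) have order greater than \(27\).
So they are nearly homocyclic, and \(\kb(1)=\kb(2)=0\).
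Proposition \ref{p:Seven} forces \(\kb=(0043)\), and row b.10 of Table \ref{tab:Seven}
gives \(B_i=\bar B_i\) and \(\varkappa(i)=\kb(i)\) for \(i=3,4\).
\end{proof}


\section{Consequences for principalization}
\label{s:Fields}

By \S\,\ref{s:Tower}, the theorems above describe \(\Cl(N_i)\simeq B_i\) for every number field \(K\)
with \(\Cl(K)\) of type \((3,3)\). They also give the rules that accompany the tables in \cite{Ma3}.

\begin{corollary}
\label{c:Fields}
\leavevmode
\begin{enumerate}
\item
If \(\Cl(N_j)\) has type \((3,3,3)\), then \(N_j\vert K\) satisfies Taussky's condition
\((\mathrm{B})\) \cite{Ta}: no non-trivial class of its norm class group becomes principal in \(N_j\).
\item
Under the hypothesis of Theorem \ref{t:Small}, \(\Cl(N_j)\) has type \((3,3,3)\) exactly when
the number of fields \(N_i\) in which the norm class group of \(N_j\vert K\) becomes principal
is \(0\) or \(3\). If \(\varkappa\) has no zero, then \(\varepsilon\) determines the type.
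\item
Under the hypothesis of Theorem \ref{t:Tree}, that number is \(2\) or \(3\) whenever
\(\Cl(N_j)\) has type \((3,3,3)\). Up to renumbering, \(\varepsilon\) determines
\(\varkappa(2),\varkappa(3),\varkappa(4)\).
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) is Lemma \ref{l:One}(3). Statement (2) follows from Lemma \ref{l:Rule}
and Table \ref{tab:Seven}, and (3) is read from Table \ref{tab:Tree}.
\end{proof}


\end{document}
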